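# Colouring the Kneser graph of a cluster complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join two clusters of a finite root system by an edge if they are disjoint. We determine the chromatic number of this graph for every irreducible root system, and express it through the Coxeter number and the exponents. This extends the Lovász–Kneser theorem for triangulations, due to Molnar, Pohoata, Zheng and Zhu, to every generalized associahedron of irreducible type. In several types we also solve the problem for the $m$-clusters of Fomin and Reading.

---

The *Kneser graph* of a family of sets has the members of the family as its vertices, two of them being adjacent if they are disjoint. To colour it is to partition the family into intersecting subfamilies. Lovász [L] found its chromatic number for the family of all $k$-subsets of a finite set, and Bárány [Ba] gave a short geometric proof.

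In [MP+], Molnar, Pohoata, Zheng and Zhu consider the triangulations of a convex $N$-gon, viewed as sets of diagonals, and prove that the chromatic number is $N-2$. They do so by attaching a Kneser graph to an arbitrary polytope and applying a version of Bárány's argument to the associahedron.

Triangulations are the clusters of type $A$ in the sense of Fomin and Zelevinsky [FZ]. Let $\Phi$ be any finite irreducible root system, not necessarily crystallographic, with rank $n$ and Coxeter number $h$. Write $KG(\Phi)$ for the Kneser graph of its clusters. This is the Kneser graph of the generalized associahedron of $\Phi$. To our knowledge, its chromatic number had not been determined outside type $A$ and the elementary case of rank two. We prove:

**Theorem 1.** *Let $o$ be the number of distinct odd exponents of $\Phi$. Then*
$$\chi(KG(\Phi))=1+\lfloor h/2\rfloor+n-o.$$

The values are as follows.

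| $\Phi$ | $A_n,\ B_n,\ D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $H_3$ | $H_4$ | $I_2(h)$ |
|---|---|---|---|---|---|---|---|---|
| $\chi$ | $n+1$ | $9$ | $10$ | $16$ | $7$ | $6$ | $16$ | $\lceil h/2\rceil+1$ |

(Types $B_n$ and $C_n$ have the same cluster complex.) So the type $A$ answer, one more than the dimension of the polytope, persists in the classical types and fails in every exceptional type.

The proof has two parts. The first applies equally to the $m$-clusters of Fomin and Reading [FR], whose Kneser graph we denote by $KG_m(\Phi)$.

**Theorem 2.** *Let $\Phi$ be of type $B_n$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, or $I_2(h)$ with $h$ even. For every $m\ge1$, the chromatic number and the clique number of $KG_m(\Phi)$ both equal $mh/2+1$.*

The second part needs topology.

**Theorem 3.** *We have $\chi(KG(D_n))=n+1$ for $n\geq 4$, and $\chi(KG(E_6))=9$.*

In type $E_6$ the polytope has dimension six, which is too small for Bárány's argument to give the sharp bound. We work instead with an eight-dimensional space of functions on the cluster category.

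## Clusters and $m$-clusters

Let $W$ be the reflection group of $\Phi$, and let $\Pi=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots. Write $t_\alpha$ for the reflection in $\alpha$, and $s_i$ for $t_{\alpha_i}$. Let $\Phi_{\langle i\rangle}$ be the subsystem with simple roots $\Pi\setminus\{\alpha_i\}$.

Fix a bipartition $I_+,I_-$ of the diagram. Put $c_\epsilon=\prod_{i\in I_\epsilon}s_i$ and $c=c_+c_-$. The involution $\tau_\epsilon$ of $\Phi^+\cup-\Pi$ fixes $-\alpha_i$ for $i\in I_{-\epsilon}$ and acts as $c_\epsilon$ on the other roots. Put $R=\tau_+\tau_-$.

The vertices of the complex $\Delta_m(\Phi)$ of [FR] are the negative simple roots together with $m$ copies $\alpha^1,\dots,\alpha^m$ of each positive root $\alpha$. The rotation $R_m$ sends $\alpha^k$ to $\alpha^{k+1}$ if $\alpha$ is positive and $k<m$. It sends every other vertex, with underlying root $\alpha$, to the first copy of $R(\alpha)$.

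The faces of $\Delta_m(\Phi)$ are the sets of pairwise *compatible* vertices. Its facets, the *$m$-clusters*, all have $n$ elements, and $-\Pi$ is one of them. When $m=1$ we drop $m$ from the notation. We use the following known facts.

**(f1)** $R_m$ is an automorphism of $\Delta_m(\Phi)$, and each of its orbits meets $-\Pi$. If $-1\in W$, each orbit has $mh/2+1$ elements, exactly one of which lies in $-\Pi$ [FZ, FR].

**(f2)** The link of $-\alpha_i$ in $\Delta(\Phi)$ is $\Delta(\Phi_{\langle i\rangle})$ [FZ].

**(f3)** The vertices of an $m$-cluster can be ordered so that the product of the reflections in their underlying roots is $c$. This is due to Brady and Watt [BW] for $m=1$, and to Tzanaki [Tz] in general.

**(f4)** Any $n$ reflections with product $c$ generate $W$. This follows from the transitivity of the Hurwitz action on such factorizations [Be].

**(f5)** If $w$ is a product of reflections in linearly independent roots, then $\operatorname{Im}(w-1)$ is the span of those roots [C].

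We write $\Omega_i$ for the $R_m$-orbit of $-\alpha_i$.

## Generating sets of reflections

In this section, $\beta_1,\dots,\beta_n$ are roots whose reflections generate $W$. They are linearly independent, and the graph which joins non-orthogonal pairs among them is connected. The subsystem *spanned* by some of them is the intersection of $\Phi$ with their linear span. It is a parabolic subsystem.

Statements like the next lemma are known for bases of vector spaces over $\mathbb F_2$; see [Se]. We give a direct proof. By convention, $E_5=D_5$.

**Lemma 1.** *If $\Phi$ is of type $E_n$, with $n=6,7,8$, then some $n-1$ of the $\beta_j$ span a subsystem of type $E_{n-1}$.*

*Proof.* Normalize the roots to have squared length 2. The lattice generated by the $\beta_j$ is $W$-invariant, so it is the root lattice, which has determinant $9-n$. The only simply laced root lattice of rank $n-1$ and determinant $10-n$ is $E_{n-1}$. It therefore suffices to find $n-1$ of the $\beta_j$ with Gram determinant $10-n$.

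Choose one of the roots, $\beta$, whose removal leaves the graph connected. The others generate a lattice $L$ of type $A_{n-1}$, $D_{n-1}$ or $E_{n-1}$. In the last case we are done.

The inner product of $\beta$ with any root of $L$ is $0$ or $\pm1$. If $M$ is a sublattice of $L$, and $\beta_M$ is the orthogonal projection of $\beta$ to its span, then
$$\det(M+\mathbb Z\beta)=(2-|\beta_M|^2)\det M.$$

*Suppose that $L$ is of type $A_{n-1}$.* Its roots are the vectors $\varepsilon_a-\varepsilon_b$, and the given basis is, up to signs, the edge set of a tree on $n$ points. We can mark the points black and white so that $\beta$ pairs with $L$ as the indicator function of the black points does.

Let $M$ be generated by a subforest whose components have $n_j$ points, of which $k_j$ are black. Then
$$\det(M+\mathbb Z\beta)=\Big(2-\sum_j\frac{k_j(n_j-k_j)}{n_j}\Big)\prod_j n_j. \tag{1}$$
If there are $k$ black points in all, applying (1) to the whole tree gives $2n-k(n-k)=9-n$. Hence $k$ is $3$ or $n-3$. Replacing $\beta$ by $-\beta$ if necessary, we assume $k=3$.

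If the tree has a white leaf, delete the edge at that leaf. Then (1) equals $2(n-1)-3(n-4)=10-n$.

Otherwise all leaves are black. We claim that some edge cuts off a component consisting of one black point and one white point.

- If there are two leaves, the tree is a path. The third black point is adjacent to at most one end, and we cut off the two points at the other end.
- If there are three leaves, the white points form a subtree with at least two leaves of its own. Each of these has a black neighbour, so one of them has exactly one. We cut off that white point and its black neighbour.

After deleting such an edge, (1) equals $3(n-2)-4(n-4)=10-n$.

*Suppose that $L$ is of type $D_r$, with $r=n-1\in\{6,7\}$.* Its roots are $\pm\varepsilon_a\pm\varepsilon_b$. The projection $\beta_L$ is $0$, or some $\pm\varepsilon_a$, or has all coordinates equal to $\pm\frac12$. Only the last possibility gives determinant $9-n$. The given basis of $L$ defines a connected multigraph with $r$ points and $r$ edges.

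If this multigraph has a leaf, delete its edge. The remaining roots generate $D_{r-1}$, and adding $\beta$ gives determinant $4\big(2-\frac{r-1}{4}\big)=10-n$.

Otherwise the multigraph is a cycle. After changing signs, and setting $\varepsilon_{a+r}=-\varepsilon_a$, we may take the basis to be $\varepsilon_a-\varepsilon_{a+1}$ for $1\le a\le r$. Deleting the $j$-th root leaves a path on $\varepsilon_{j+1},\dots,\varepsilon_{j+r}$. Let $k_j$ be the number of these vectors having inner product $+\frac12$ with $\beta$. Then $k_{j+1}=k_j\pm1$ and $k_{j+r}=r-k_j$, so some $k_j$ equals $3$ or $r-3$. For this $j$, formula (1) gives $2r-3(r-3)=10-n$. ∎

**Lemma 2.** *If $\Phi$ is of type $F_4$, $H_3$ or $H_4$, then some $n-1$ of the $\beta_j$ span a subsystem of type $B_3$, $I_2(5)$ or $H_3$, respectively. Here $B_3$ is distinguished from $C_3$ by root lengths.*

*Proof.* In type $F_4$, sending the reflections in short roots to the identity defines a surjection onto the symmetric group $S_3$. So two of the $\beta_j$ are long and not orthogonal. By symmetry, the other two are short. By connectedness, one of the short ones is not orthogonal to both long ones. These three roots span an irreducible parabolic subsystem containing an $A_2$ of long roots, which must be $B_3$.

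In types $H_3$ and $H_4$, normalize the roots to have squared length 2. If all inner products between the $\beta_j$ were integers, $W$ would preserve a lattice, which it does not. So two of the $\beta_j$ span a subsystem of type $I_2(5)$. In type $H_4$, add a third which is not orthogonal to both. The three span an irreducible subsystem of rank three containing $I_2(5)$, which must be $H_3$. ∎

## An orbit which meets every cluster

For a vertex of $\Delta_m(\Phi)$ with underlying root $\alpha$, put
$$\Phi(\alpha)=\Phi\cap\operatorname{Im}(c\,t_\alpha-1).$$

**Lemma 3.** *If the vertex lies in $\Omega_i$, then $t_\alpha$ is conjugate to $s_i$, and $\Phi(\alpha)$ is $W$-conjugate to $\Phi_{\langle i\rangle}$.*

*Proof.* One of $cs_i$ and $s_ic$ is a product of the simple reflections other than $s_i$, each taken once. These two elements are conjugate, so (f5) gives the claim for $\alpha=-\alpha_i$.

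As we move along the orbit, the reflection changes only by steps of the form $t\mapsto t'=c_\epsilon tc_\epsilon$. We have
$$c_\epsilon(ct)c_\epsilon=c^{-1}t'=(t'c)^{-1},$$
and $t'c$ is conjugate to $ct'$. Since $w-1$ and $w^{-1}-1$ have the same image for any $w$, the images of $ct-1$ and $ct'-1$ are $W$-conjugate. ∎

**Proposition 1.** *Let $\Phi$ be of type $E_6$ or of one of the types in Theorem 2. Then some orbit $\Omega_i$ meets every $m$-cluster. In type $E_6$ we may take $i$ to be the end of a long arm of the diagram.*

*Proof.* Let $T$ be an $m$-cluster. By (f3) and (f4), we can list its underlying roots $\gamma_1,\dots,\gamma_n$ so that their reflections $t_1,\dots,t_n$ have product $c$ and generate $W$.

In types $B_n$ and $I_2(h)$ with $h$ even, there is a homomorphism $W\to\{\pm1\}$ which takes the value $-1$ on exactly one simple reflection $s_i$. It must take the value $-1$ on some $t_j$. By Lemma 3, the corresponding vertex of $T$ lies in $\Omega_i$.

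In the other types, put $\beta_j=t_1\cdots t_{j-1}(\gamma_j)$ and $u_j=t_{\beta_j}$. Then $u_j\cdots u_1=t_1\cdots t_j$ for every $j$. Hence the $u_j$ generate $W$, and
$$u_n\cdots u_{j+1}\,u_{j-1}\cdots u_1=c\,(t_1\cdots t_j)^{-1}(t_1\cdots t_{j-1})=c\,t_j .$$
By (f5), $\Phi(\gamma_j)$ is the subsystem spanned by the $\beta_k$ with $k\ne j$.

Lemmas 1 and 2 now show that some $\Phi(\gamma_j)$ has the type given in those lemmas. By Lemma 3, $T$ meets an orbit $\Omega_i$ for which $\Phi_{\langle i\rangle}$ has that type. Outside type $E_6$ this determines $i$. In type $E_6$ it says that $i$ is the end of one of the two long arms. These two nodes are exchanged by the opposition involution, and so give the same orbit [FZ, FR]. ∎

*Proof of Theorem 2.* In all these types $-1\in W$. By (f1), the $m$-clusters $R_m^k(-\Pi)$, for $0\le k\le mh/2$, are pairwise disjoint. They form a clique of size $mh/2+1$.

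Now take $\Omega_i$ as in Proposition 1, and colour each $m$-cluster by an element of $\Omega_i$ which it contains. Two $m$-clusters of the same colour intersect, and by (f1) there are $mh/2+1$ colours. ∎

## Positive clusters

From now on, $m=1$. The lower bounds in Theorem 3 rest on the following form of the argument of [Ba], which is also the tool used in [MP+].

**Lemma 4.** *Let $U$ be a $d$-dimensional real vector space of functions on the vertices of $\Delta(\Phi)$. Suppose that every non-zero $f\in U$ is strictly positive on some cluster. Then $\chi(KG(\Phi))\ge d+1$.*

*Proof.* Assign one of $d$ colours to each cluster. For each colour, consider the set of $f$ in the unit sphere of $U$ which are positive on a cluster of that colour. These $d$ open sets cover a sphere of dimension $d-1$. By the Lyusternik–Schnirelmann form of the Borsuk–Ulam theorem, one of them contains a pair $f,-f$. A cluster on which $f$ is positive is disjoint from one on which $-f$ is positive, so the colouring is not proper. ∎

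## Type $D$

We use the model of $\Delta(D_n)$ in a once-punctured $n$-gon [Sc], whose corners we label by $\mathbb Z/n$. There are two kinds of vertices:

- the *radii* $p_i$ and $q_i$, for $i\in\mathbb Z/n$;
- the *arcs* $[S]$, where $S$ is a cyclic interval with $1\le|S|\le n-2$. (The arc cuts off the corners in $S$.)

Two arcs are compatible if their intervals are nested, or are disjoint and non-adjacent. The arc $[S]$ is compatible with $p_i$, and with $q_i$, if and only if $i\notin S$. The $p_i$ are pairwise compatible, as are the $q_i$. Finally, $p_i$ is compatible with $q_j$ if and only if $i=j$.

Call the arcs $[\{i\}]$ *ears*. Call the clusters $P=\{p_1,\dots,p_n\}$ and $Q=\{q_1,\dots,q_n\}$ *fans*.

**Lemma 5.** *Every cluster contains a radius. Every cluster other than $P$ and $Q$ contains an ear.*

*Proof.* The intervals occurring in a cluster do not cover $\mathbb Z/n$. If the cluster had no radius, we could add one at an uncovered corner.

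If a cluster contains an arc, choose one, $[S]$, with $S$ minimal. For $i\in S$, the ear $[\{i\}]$ is compatible with the whole cluster, so it belongs to the cluster. A cluster with no arc consists of $n\geq 4$ compatible radii, and is a fan. ∎

For $\theta\in\mathbb R^{\mathbb Z/n}$, write $\theta(S)=\sum_{i\in S}\theta_i$.

**Lemma 6.** *Let $S\ne\mathbb Z/n$ be an interval with $\theta(S)>0$. Then $S$ has $|S|-1$ proper subintervals which have positive sums and give pairwise compatible arcs.*

*Proof.* Let $v$ be the last element of $S$ such that the part of $S$ before $v$ is empty or has positive sum. If $v$ is not the last element of $S$, then the part up to and including $v$ has sum at most zero, so the part after $v$ has positive sum. Thus each of the at most two intervals making up $S\setminus\{v\}$ has positive sum. Take these intervals, and apply induction to each. ∎

**Proposition 2.** *For $n\ge4$, $\chi(KG(D_n))=n+1$.*

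*Proof.* We first give a colouring. If a cluster contains an ear $[\{i\}]$ with $i\ne0$, colour it with such an $i$. This uses $n-1$ colours. Split the remaining clusters into two further classes, according to whether or not they contain some $p_i$.

In the first of these classes, every cluster meets $P$, and every cluster other than $P$ contains $[\{0\}]$. So the class is intersecting. By Lemma 5, the same holds for the second class, with $Q$ in place of $P$. Hence $n+1$ colours suffice.

For the lower bound, take $t\in\mathbb R$ and $\theta\in\mathbb R^{\mathbb Z/n}$ with $\sum\theta_i=0$. Define
$$f([S])=\theta(S),\qquad f(p_i)=t-\theta_i,\qquad f(q_i)=-t-\theta_i .$$
These functions form an $n$-dimensional space. Let $f\neq0$. Exchanging the roles of the $p_i$ and the $q_i$ if necessary, assume $t\ge0$. Put $J=\{i:\theta_i<t\}$.

Suppose that $t>0$ and $|J|\ge2$. Each maximal interval $S$ of the complement of $J$ has positive sum. Take the radii $p_i$ for $i\in J$, the arcs $[S]$, and the arcs which Lemma 6 provides inside each $S$. This is a cluster on which $f$ is positive.

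In the remaining cases there is an $i$ with $\theta_i<-t$. If $t=0$, this is because $\theta\ne0$. If $t>0$, then $J$ is a single element $i$, and $-\theta_i\ge(n-1)t>t$. Now $f$ is positive on $p_i$ and $q_i$, and the complement of $i$ has positive sum. Lemma 6 gives $n-2$ arcs which complete $\{p_i,q_i\}$ to a cluster on which $f$ is positive.

Lemma 4 completes the proof. ∎

## Type $E_6$

Let $\mathcal C=\mathcal D^b/\tau^{-1}[1]$ be the cluster category of type $E_6$ [BM+]. Its indecomposables correspond to the vertices of $\Delta(E_6)$. Compatibility corresponds to the vanishing of $\operatorname{Ext}^1_{\mathcal C}$, and $R$ corresponds to the Auslander–Reiten translate $\tau$ (see [BM+] and [Th, Lemma 1 and Proposition 1]).

Label the diagram so that $1,2,3,4,5$ is a path and $6$ is joined to $3$. Let $i\mapsto i^*$ be its non-trivial symmetry. The indecomposables of $\mathcal D^b$ are the pairs $(i,d)$, with $d$ even for $i=1,3,5$ and odd for $i=2,4,6$. The Auslander–Reiten quiver has arrows $(i,d)\to(j,d+1)$ for adjacent $i,j$. We have
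$$\tau(i,d)=(i,d-2),\qquad (i,d)[1]=(i^*,d+12);$$
see [H].

In $\mathcal C$, therefore, $(i,d)$ is identified with $(i^*,d+14)$. The 42 indecomposables are
$$x_k=(1,2k),\quad y_k=(2,2k+1)\qquad(k\in\mathbb Z/14),$$
$$z_k=(3,2k),\quad w_k=(6,2k+1)\qquad(k\in\mathbb Z/7).$$
Note that $(5,2k)=x_{k+7}$ and $(4,2k+1)=y_{k+7}$. The functor $\tau$ lowers all subscripts by one. The $x_k$ form the orbit of Proposition 1.

**Lemma 7.** *The objects incompatible with $x_k$ are the following sixteen:*
$$x_{k+j}\ \ (j=1,4,10,13),\qquad y_{k+j}\ \ (j=1,3,4,9,10,12),$$
$$z_{k+j}\ \ (j=2,3,4,5),\qquad w_{k+j}\ \ (j=2,4).$$

*Proof.* We may take $k=0$. By Serre duality, $Y$ is incompatible with $x_0$ if and only if $\operatorname{Hom}_{\mathcal C}(\tau^{-1}x_0,Y)\neq0$. This holds if and only if some lift of $Y$ to $\mathcal D^b$ receives a non-zero map from $(1,2)$. By the mesh relations, $\operatorname{Hom}_{\mathcal D^b}((1,2),(i,d))$ is one-dimensional for the pairs below, and zero otherwise.

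| $d$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $i$ | 1 | 2 | 3 | 4, 6 | 3, 5 | 2, 4 | 1, 3 | 2, 6 | 3 | 4 | 5 |

Their images in $\mathcal C$ are the objects listed. ∎

**Proposition 3.** *Every cluster contains one of $x_5,x_6,\dots,x_{13}$. Hence $\chi(KG(E_6))\le9$.*

*Proof.* Suppose that a cluster $T$ contains none of them. By Proposition 1, it contains some $x_a$ with $0\le a\le4$. Take $a$ least and apply $\tau^a$. We may then assume that $x_0\in T$, and $T$ still avoids $x_5,\dots,x_{13}$.

By (f1) and (f2), the link of $x_0$ is isomorphic to $\Delta(D_5)$. In $\Delta(D_5)$, an ear is compatible with 16 other vertices and a radius with 14. The remaining arcs are compatible with 11 or 9. We use these numbers to locate the $x_j$ in the link.

Let $x_j\neq x_0$ be compatible with $x_0$, and let $\nu_j$ be the number of objects incompatible with both. Within the link, $x_j$ is compatible with $40-(32-\nu_j)=8+\nu_j$ other vertices. We have $\nu_{-j}=\nu_j$. Counting the $x$'s, $y$'s, $z$'s and $w$'s in Lemma 7 separately gives
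$$\nu_2=1+2+2+1=6,\qquad \nu_3=2+3+1+0=6,$$
$$\nu_5=2+3+2+1=8,\qquad \nu_6=1+4+3+0=8,\qquad \nu_7=0+2+4+2=8 .$$

So $x_5,\dots,x_9$ are the five ears of the link, and $x_{11}$ and $x_{12}$ are radii. These two radii are incompatible, so one lies in each fan. The cluster $T\setminus\{x_0\}$ of the link has no ear, so by Lemma 5 it is a fan. It therefore contains $x_{11}$ or $x_{12}$, which is a contradiction.

Colouring each cluster by one of $x_5,\dots,x_{13}$ which it contains gives the bound. ∎

**Proposition 4.** *We have $\chi(KG(E_6))\ge9$.*

*Proof.* Put $\zeta=e^{\pi i/7}$ and $\lambda=-2\cos(5\pi/7)$, so that $1<\lambda<2$. Consider the functions on $\mathbb Z/14$ of the form
$$g_k=u_k+\operatorname{Re}(a\zeta^{5k}),$$
where $a\in\mathbb C$, and $u$ is real, has period 7, and has sum zero. They form an eight-dimensional real space. Given $g$, define
$$f(x_k)=g_k,\qquad f(y_k)=g_k+g_{k+1},\qquad f(z_k)=f(w_k)=g_{k-1}+\lambda g_k+g_{k+1}.$$
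Since $\zeta^{-5}+\lambda+\zeta^5=0$, the last expression equals $u_{k-1}+\lambda u_k+u_{k+1}$. It has period 7, so $f$ is well defined. By Lemma 4, it suffices to find a cluster on which $f$ is positive whenever $g\ne0$.

*Case 1: $u\neq0$.* None of the numbers $\lambda+2\cos(2\pi j/7)$ is zero, so the function $k\mapsto f(z_k)$ is non-zero. Its sum is zero, so $f(z_k)=f(w_k)>0$ for some $k$.

We claim that $f$ is positive on one of the five pairs
$$\{x_{k-1},y_{k-1}\},\quad\{x_k,y_{k-1}\},\quad\{x_k,y_k\},\quad\{x_{k+1},y_k\},\quad\{x_{k-1},x_{k+1}\}. \tag{2}$$
This is clear if $f(y_{k-1})>0$ or $f(y_k)>0$. Otherwise $g_{k\pm1}\le-g_k$. Then $0<f(z_k)\le(\lambda-2)g_k$, so $g_k<0$. It follows that
$$g_{k\pm1}>-\lambda g_k-g_{k\mp1}\ge(1-\lambda)g_k>0,$$
and $f$ is positive on the last pair.

The same argument applies with $k+7$ in place of $k$, and gives a second pair. We check that the two pairs, together with $z_k$ and $w_k$, form a cluster.

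The objects $z_k$ and $w_k$, and those $y$'s which occur, lie on a common section of the Auslander–Reiten quiver. So they are pairwise compatible [BM+]. By Lemma 7, each pair in (2) is compatible. The same lemma shows that each of $x_{k-1},x_k,x_{k+1}$ is compatible with each of
$$z_k,\quad w_k,\quad x_{k+6},\quad x_{k+7},\quad x_{k+8},\quad y_{k+6},\quad y_{k+7}.$$
These statements also hold with $k$ and $k+7$ exchanged. So we have six pairwise compatible objects on which $f$ is positive.

*Case 2: $u=0$ and $a\ne0$.* As $\zeta^5$ is a primitive fourteenth root of unity, we can choose $k$ so that the argument $\varphi$ of $a\zeta^{5k}$ satisfies $|\varphi|\le\pi/14$. By Lemma 7, the six objects
$$x_k,\quad x_{k+3},\quad x_{k+6},\quad x_{k+8},\quad x_{k+11},\quad y_{k+8}$$
are pairwise compatible. Since $1+\zeta^5=2\cos(5\pi/14)\,e^{5\pi i/14}$, the values of $f$ on them are positive multiples of $\cos(\varphi+s\pi/7)$, for
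$$s=0,\quad 1,\quad 2,\quad -2,\quad -1,\quad \tfrac12$$
respectively. All these angles are at most $5\pi/14$ in absolute value, so $f$ is positive on this cluster. ∎

Propositions 2, 3 and 4 together prove Theorem 3.

## The general formula

*Proof of Theorem 1.* The clusters of type $A_n$ are the triangulations of an $(n+3)$-gon [FZ], so the chromatic number is $n+1$ by [MP+, Theorem 1.1].

The clusters of type $I_2(h)$ are the edges of a cycle of length $h+2\ge5$. An intersecting family of edges consists of at most two adjacent edges, so the chromatic number is $\lceil h/2\rceil+1$.

Theorems 2 and 3 give the other entries of the table in the introduction.

It remains to compare the table with the formula.

- In the types of Theorem 2, the exponents are odd and distinct, so $o=n$.
- In type $A_n$, we have $o=\lceil n/2\rceil=\lfloor h/2\rfloor$.
- In type $D_n$, we have $o=n-1=h/2$.
- In type $E_6$, the exponents are $1,4,5,7,8,11$ and $h=12$, so the formula gives $9$.
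- In type $I_2(h)$ with $h$ odd, the exponents are $1$ and $h-1$, so $o=1$.

In each case the formula agrees with the table. ∎

The formula of Theorem 1 is uniform, but our proof is not. We remark that the functions $g$ of Proposition 4 have frequencies $2,4,\dots,12$ and $5,9$. These exceed by one the odd numbers less than $h$ and the two remaining exponents, which may point towards a uniform argument. For $m>1$, we have not treated the types omitted from Theorem 2.
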